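\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\sk}{sk}

\begin{document}
\title{Almost all finite braces are radical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime number. We show that, as $n\to\infty$ and uniformly in $p$, almost all braces of cardinality $p^n$ are radical rings in which every product of three elements is zero, and we find their number up to a factor $1+o(1)$. Moreover, almost all braces of cardinality at most $x$ are such rings of cardinality $2^{\lfloor\log_2x\rfloor}$. We prove the corresponding results for skew braces. As an application, for $p>n+1$ almost all left nilpotent pre-Lie rings of cardinality $p^n$ are associative.
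\end{abstract}

\section{Introduction}

Rump \cite{Rump} introduced braces as a generalisation of Jacobson radical rings, which are exactly the two-sided braces. Smoktunowicz \cite{Smok} showed that, for large $p$, strongly nilpotent braces of cardinality $p^n$ correspond to nilpotent pre-Lie rings. Trappeniers \cite{Trap} extended this correspondence to all braces and skew braces with $p>n$. A main purpose of these correspondences is classification. Vendramin's list of problems \cite{Ven} asks for a classification of skew braces of cardinality $p^n$, and for an estimate of the number of braces and skew braces of large cardinality.

In this paper we describe all finite braces and skew braces outside a set of density zero, and we count them asymptotically. Everything is counted up to isomorphism, and the prime $p$ is arbitrary.

For a skew brace $A$ of cardinality $p^n$, let $\Phi(A)$ be the additive subgroup generated by all products $x*y$, all additive commutators and all elements $px$. Following Higman's terminology for groups, we say that $A$ has {\em $\Phi$-class two} if
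\[pw=0,\qquad w\circ x=w+x=x+w=x\circ w\qquad\text{for all } w\in\Phi(A),\ x\in A.\]
A brace of $\Phi$-class two is the same thing as an associative ring $(A,+,*)$ with $A*A*A=0$, $p(A*A)=0$ and $p^2A=0$. We prove the following three theorems.

\begin{theorem}\label{typical}
There is $n_0$ such that, for every prime $p$ and every $n\geq n_0$, all but a proportion at most $p^{-n/5}$ of the braces of cardinality $p^n$ have $\Phi$-class two. In particular, almost all of them are two-sided. Likewise, all but a proportion at most $p^{-n/5}$ of the skew braces of cardinality $p^n$ have $\Phi$-class two.
\end{theorem}

Let $\br(m)$ and $\sk(m)$ be the numbers of braces and of skew braces of cardinality $m$.

\begin{theorem}\label{formula}
Put $a=\lfloor 2n/3\rfloor$, $c=n-a$ and $C_p=\prod_{i\geq1}(1-p^{-i})^{-2}$. Let $\tau=1+p^{-2}$ if $3$ divides $n$, and $\tau=1$ otherwise. For every prime $p$ and every $n\geq n_0$,
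\begin{align*}
\br(p^n)&=(1+O(p^{-n/5}))\,\tau\, C_p\; p^{(a^2+a)c-a^2-c^2},\\
\sk(p^n)&=(1+O(p^{-n/5}))\,C_p\; p^{(3a^2+a)c/2-a^2-c^2},
\end{align*}
with absolute implied constants.
\end{theorem}

\begin{theorem}\label{all}
Let $2^n\leq x<2^{n+1}$, with $n$ sufficiently large. All but a proportion at most $2^{-n^2/3}$ of the braces of cardinality at most $x$ have cardinality $2^n$. The same holds for skew braces. Consequently, almost all finite braces are radical rings of $2$-power order with zero cube.
\end{theorem}

The model for these results is the enumeration of groups \cite{BNV}. Higman \cite{Higman} and Sims \cite{Sims} showed that there are $p^{\frac2{27}n^3+O(n^{8/3})}$ groups of order $p^n$, and Pyber \cite{Pyber} treated arbitrary orders. For nilpotent rings the exponent is $\frac4{27}n^3+O(n^{5/2})$, by Kruse and Price \cite{KP} and Blackburn and McLean \cite{BM}. Estimates of this kind do not identify the typical object. Very recently, Su and Xia \cite{SX} and Li and Qiao \cite{LQ} proved the long-standing conjectures that almost all $p$-groups have class two and that almost all finite groups are $2$-groups. These two papers are the closest to ours. We do not use them, and we claim no priority for purely group-theoretic steps below.

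The theorems for groups do not transfer directly to braces. A single group can be the multiplicative group of $p^{(2/27+o(1))n^3}$ braces, so rare groups might carry most braces. The answer is also more delicate. For groups the exceptions have proportion $2^{-\Omega(n^2)}$ when $p=2$, whereas at least a proportion $p^{-n}$ of the braces of cardinality $p^n$ are not two-sided (see the remark in Section \ref{iso}).

We measure the distance of a skew brace from a simple family by a number called its defect. In Sections \ref{few} and \ref{given} we show that the defect is almost always $o(n)$. Here we develop Sims's idea of using a subgroup with few generators which contains the commutator subgroup. In Sections \ref{small} and \ref{iso} we count skew braces of small defect and prove Theorems \ref{typical} and \ref{formula}. Theorem \ref{all} is proved in Section \ref{arbitrary}. Its skew brace case is the only result here which depends on the classification of finite simple groups.

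\section{Background information}

Recall from \cite{GV} that a {\em skew brace} is a set $A$ with group operations $+$ and $\circ$ such that $x\circ(y+z)=x\circ y-x+x\circ z$. It is a {\em brace} if $+$ is commutative. Put
\[\lambda_x(y)=-x+x\circ y,\qquad x*y=\lambda_x(y)-y.\]
Skew braces with a given additive group $N$ correspond to maps $\lambda:N\to\Aut(N)$ with $\lambda_{x+\lambda_x(y)}=\lambda_x\lambda_y$. The permutations $y\mapsto x\circ y$ form a regular group. Hence $\circ$ is determined by the pairs $(x,\lambda_x)$, with $x$ in a generating set of $(A,\circ)$.

If $|A|=p^n$, then $A/\Phi(A)$ is elementary abelian, and the projection onto it is a homomorphism for both operations. So every additive subgroup containing $\Phi(A)$ is normal in both groups and invariant under all $\lambda_x$.

The Frattini subgroup of a group $G$ is denoted by $\Fr(G)$, and $\log$ means $\log_p$. Implied constants, and the meaning of ``$n$ is large'', never depend on $p$. We say that a choice {\em costs} $y$ if it can be made in at most $p^y$ ways. In a group of order $p^n$, a subgroup, an automorphism or a list of $O(n)$ elements costs $O(n^2)$. We often use that $\frac12x^2y\leq\frac2{27}(x+y)^3$ for $x,y\geq0$.

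\medskip
{\bf Notation 1.} We treat braces and skew braces together. When counting braces we put $\kappa=0$, and all additive groups are then abelian. When counting skew braces we put $\kappa=1$. Accordingly $\mathcal N(m)$ denotes $\br(m)$ or $\sk(m)$. Let
\[\theta=1+\frac\kappa2,\qquad \psi(n)=\frac{4\theta}{27}n^3-\frac{1+2\theta}9n^2.\]

{\bf Notation 2.} Let $|A|=p^n$ and let $\Phi$ be an additive subgroup containing $\Phi(A)$. Define
\begin{align*}
Z_\Phi&=\{w\in\Phi:\ pw=0,\ w+x=x+w \text{ and } \lambda_x(w)=w\text{ for all }x\in A\},\\
W_\Phi&=\{w\in Z_\Phi:\ \lambda_w=1\}.
\end{align*}
Since $x\circ w=x+w$ for $w\in Z_\Phi$, these are subgroups of both groups, and $W_\Phi$ is central in both. Write
\[|A:\Phi|=p^a,\quad|\Phi:Z_\Phi|=p^u,\quad|Z_\Phi:W_\Phi|=p^b,\quad|W_\Phi|=p^c,\quad t=u+b.\]
For $\Phi=\Phi(A)$ we call $(a,u,b,c)$ the {\em type} of $A$, and $u$ the {\em defect} of $A$. Thus $A$ has $\Phi$-class two exactly when $u=b=0$.

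\begin{lemma}\label{nak}
Let a finite $p$-group $H$ act on a finite $p$-group $N$. If an $H$-invariant subgroup $F$ generates $N$ together with $[N,H]$ and $\Fr(N)$, then $F=N$.
\end{lemma}
\begin{proof}
By Nakayama's lemma for the local ring $\F_pH$, the subgroup $F$ maps onto $N/\Fr(N)$.
\end{proof}

\begin{lemma}\label{diff}
Let $\Phi\leq B\leq N$ be groups, with $\Phi$ normal in $N$ and $N/\Phi$ an elementary abelian $p$-group. Let $\sigma\in\Aut(N)$ be trivial on $B$ and on $N/\Phi$, and put $f(v)=-v+\sigma(v)\in\Phi$. Then $f(v)$ centralises $B$, and it is fixed by every automorphism which commutes with $\sigma$ and is trivial on $N/\Phi$. If all $f(v)$ are central in $N$, then $f$ is a homomorphism and $pf(v)=0$.
\end{lemma}
\begin{proof}
For $y\in B$, the map $\sigma$ fixes both $y$ and $v+y-v$, so $f(v)$ commutes with $y$. The function $f$ is constant on cosets of $\Phi$. Hence $\chi(f(v))=f(\chi(v))=f(v)$ for an automorphism $\chi$ as in the statement. The last claim follows from $f(v+v')=-v'+f(v)+v'+f(v')$.
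\end{proof}

\section{Passage to subgroups with few generators}\label{few}

\begin{lemma}\label{forms}
Let $\Xi$ be a space of alternating forms on a finite $\F_p$-space $V$. Let $m\geq2$ and $R=m^2+m$.
\begin{enumerate}
\item If all forms in $\Xi$ have rank less than $R$, then they all vanish on $U\times U$ for some subspace $U$ of codimension at most $R^2$.
\item Suppose that every subspace of $\Xi$ of dimension greater than $h$ contains a form of rank at least $R$. Then there is a set $\Sigma\subseteq V$ with
\[|\Sigma|\leq\frac{2\dim\Xi}{m-1}+2h+2m^2R^2\]
such that no nonzero form in $\Xi$ vanishes on $\Sigma\times\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For as long as possible, choose $\xi_j\in\Xi$ and vectors $x_j,y_j$ in the common radical of $\xi_1,\ldots,\xi_{j-1}$, with $\xi_j(x_j,y_j)\neq0$. Suppose that this can be done $R$ times, and consider the matrix $(\xi(x_i,y_l))$ of $\xi=\sum t_j\xi_j$. Its minor on the rows and columns $j,\ldots,R$ does not depend on $t_1,\ldots,t_{j-1}$. It is an affine function of $t_j$, whose slope is $\xi_j(x_j,y_j)$ times the minor on $j+1,\ldots,R$. Choosing $t_R,\ldots,t_1$ in turn, we can make all these minors nonzero, a contradiction. So the process stops earlier, and we take for $U$ the common radical of the chosen forms.

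2. We build $\Sigma$ in steps. Let $\Xi'$ be the space of forms in $\Xi$ vanishing on the current $\Sigma\times\Sigma$, and suppose that $\dim\Xi'>h+m^2R^2$. Write forms as matrices. We can choose $\xi_1,\ldots,\xi_{m^2-1}\in\Xi'$ so that each has an invertible $R\times R$ submatrix in a position where all the later ones vanish. Every nontrivial combination $\xi$ of these forms then has rank at least $R$.

Take $x_1,\ldots,x_m,y_1,\ldots,y_m\in V$ at random. The functionals $\xi(x_i,\cdot)$ are dependent with probability at most $p^{m-R}=p^{-m^2}$. If they are independent, then all $\xi(x_i,y_j)$ vanish with probability $p^{-m^2}$. Since $2p^{-m^2}(p^{m^2-1}-1)<1$, there are $2m$ vectors whose addition to $\Sigma$ lowers $\dim\Xi'$ by at least $m^2-1$. Once $\dim\Xi'\leq h+m^2R^2$, we finish by adding two vectors for each remaining dimension.
\end{proof}

\begin{proposition}\label{structure}
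Let $\ep>0$ and let $n$ be large. Let a group $G$ act on a group $N$, where $|G|=|N|=p^n$. Then there are a subgroup $G_1\leq G$, a $G_1$-invariant subgroup $N_1\leq N$, and sets $S\subseteq G_1$, $T\subseteq N_1$ such that:
\begin{enumerate}
\item $|G:G_1|\,|N:N_1|\leq p^{\ep n}$ and $|S|,|T|\leq\ep n$;
\item $\langle S\rangle$ contains the commutator subgroup $G_1'$;
\item the least $\langle S\rangle$-invariant subgroup containing $T$ contains $K=[N_1,G_1]N_1'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Gamma=N\rtimes G$. Among the subgroups $M=N_1\rtimes G_1$ choose one which minimises
\[\log|M'|+\tfrac2\ep\log|\Gamma:M|.\]
Comparison with $\Gamma$ gives $|\Gamma:M|\leq p^{\ep n}$. By means of the commutator map, regard the dual $\Xi$ of $M'/[M',M](M')^p$ as a space of alternating forms on $M/\Fr(M)$. Fix $m\geq2$ with $4/(m-1)<\ep$, and let $R=m^2+m$.

Suppose that a subspace $\Xi_0\leq\Xi$ consists of forms of rank less than $R$. By Lemma \ref{forms}(1), it annihilates $U'$ for some subgroup $U$ of index at most $p^{R^2}$ in $M$. The subgroup $M_0=(U\cap N_1)\rtimes(U\cap G_1)$ has index at most $p^{2R^2}$ in $M$. The choice of $M$ therefore gives
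\[\dim\Xi_0\leq\log|M':M_0'|\leq4R^2/\ep.\]
As $\dim\Xi\leq2n$, Lemma \ref{forms}(2) provides at most $\ep n$ elements of $M$ whose commutators generate $M'$ modulo $[M',M](M')^p$, and hence modulo $[M',M]$. Let $T$ and $S$ consist of their components in $N_1$ and $G_1$, and put $H=\langle T,S\rangle$.

As in \cite{Sims}, it follows that $H\geq M'$. Indeed, let $\bigoplus L_i$ be the Lie ring of the lower central series of $M$, and let $\bigoplus H_i$ be the subring generated by the image $H_1$ of $H$ in $L_1$. We have $H_2=L_2$. If $H_i=L_i$ and $i\geq2$, then
\[L_{i+1}=[[H_{i-1},H_1],L_1]\subseteq[L_i,H_1]+[H_{i-1},L_2]\subseteq H_{i+1}.\]
So $H\geq M'$. Intersecting with $G$ and with $N$ gives 2 and 3.
\end{proof}

\section{Skew braces with given additive and multiplicative groups}\label{given}

Let $G$ and $N$ be groups of order $p^n$. A {\em regular embedding} is an action of $G$ on $N$ of the form $\rho_g(v)=\pi(g)+\lambda_g(v)$, where $\lambda_g\in\Aut(N)$ and $\pi:G\to N$ is bijective. Transporting the product of $G$ along $\pi$ makes $N$ a skew brace, and every skew brace with these two groups arises in this way.

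\begin{theorem}\label{coarse}
Uniformly in $G$ and $N$, there are at most $p^{(2/27+o(1))n^3}$ regular embeddings. Moreover, for each $\ep>0$ there is $\delta>0$ such that, for large $n$, at most $p^{(2/27-\delta)n^3}$ of them have defect greater than $\ep n$.
\end{theorem}
\begin{proof}
We may assume that $\ep\leq1/4$. Choose $\ep_1,\ep_2,\ep_3>0$, each sufficiently small in terms of the preceding number. We attach a record to each regular embedding $\rho$. We then bound the number of records and the number of embeddings with a given record.

Let $\Phi\leq N$ be the subgroup $\Phi(A)$ of the skew brace given by $\rho$, and let $a=\log|N:\Phi|$. Apply Proposition \ref{structure} with $\ep_3$ to the action $\lambda$. Note that $K\leq\Phi$, and put $k=\log|K|$ and $m=n-k$. The set
\[G_2=\{g\in G_1:\pi(g)\in N_1\}\]
is a point stabiliser for the action of $G_1$ on the cosets $v+N_1$, so $|G:G_2|\leq p^{\ep_3n}$. The map $\pi$ induces a homomorphism $G_2\to N_1/K$. Its kernel $G_3$ satisfies $|G_2:G_3|\leq p^m$. Choose $S_0\subseteq G$ with $|S_0|\leq2\ep_3n$ such that
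\[G=\langle G_2,S_0\rangle,\qquad N=\langle\pi(G_2),\pi(S_0)\rangle.\]
Let $X$ be a list of $O(n)$ elements of $G$ containing generating sets of $G$, $G_2$, $G_3$ and $\pi^{-1}(\Phi)$, and also the elements $y_i$ chosen below. The record consists of all these subgroups and lists, together with
\[\pi(x)\ \ (x\in X),\qquad\rho_s\ \ (s\in S\cup S_0),\qquad\lambda_x(v)\ \ (x\in X,\ v\in T\cup\pi(S_0)).\]
It costs $O(\ep_3n^3)$.

Let $\rho$ and $\rho'$ have the same record, and define subgroups
\[E=\{g\in G:\rho_g=\rho'_g\},\qquad F_g=\{v\in N:\lambda_g(v)=\lambda'_g(v)\}.\]
An element $x\in X$ lies in $E$ exactly when $F_x=N$. Suppose that $g,h\in X\cup E$ and $ghg^{-1}h^{-1}\in E$. Then
\begin{gather}
\pi(h)\in F_g\iff\pi(g)\in F_h,\label{sym}\\
h\in E\ \Longrightarrow\ \lambda_h\text{ commutes with }\lambda_g^{-1}\lambda_g'\text{, and so preserves }F_g.\label{inv}
\end{gather}
Indeed, the two sides of \eqref{sym} say that $\pi$ and $\pi'$ agree at $gh$ and at $hg$ respectively. These conditions are equivalent because $gh\in Ehg$. Statement \eqref{inv} holds because $h$ and $ghg^{-1}$ both lie in $E$.

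Since $G_1'\leq\langle S\rangle\leq E$, statement \eqref{inv} gives $K\leq F_x$ for $x\in X\cap G_1$. Let $g\in X\cap G_3$. Then $\pi(g)\in K$, so \eqref{sym} gives $\pi(X\cap G_2)\subseteq F_g$. As $F_g$ also contains $K$ and $\pi(S_0)$, it equals $N$. Hence $G_3\leq E$.

\medskip
{\em Step 1.} Choose $y_1,\ldots,y_r\in G_2$ giving a basis of $G_2\Fr(G)/G_3\Fr(G)$. Extend them to a list $y_1,\ldots,y_m$ generating $G_2$ modulo $G_3$. Each element $\lambda_{y_i}(\pi(y_j))$ lies in $\pi(y_j)+K$, so it costs $k$.

Suppose that these elements are the same for $\rho$ and $\rho'$ whenever $i\leq r$ and $i\leq j$. By \eqref{sym} we get $F_{y_i}=N$ for $i\leq r$. Since $S_0$, $G_3$ and $y_1,\ldots,y_r$ generate $G$, it follows that $\rho=\rho'$. Thus the total cost of $\rho$ is at most
\[\tfrac12k\big(m^2-(m-r)^2\big)+O(\ep_3n^3).\]
As $\ep_3$ can be arbitrarily small, this proves the first assertion. It also shows that the embeddings with $r\leq m-\ep_2n$ cost at most $\big(\frac2{27}(1-\ep_2^2)+O(\ep_3)\big)n^3$.

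\medskip
{\em Step 2.} Suppose now that $r>m-\ep_2n$. Then $|G_3\Fr(G):G_3|\leq p^{2\ep_2n}$. Add at most $2\ep_2n$ elements to $S_0$, so that $H=\langle G_3,S_0\rangle$ contains $\Fr(G)$. The record now costs $O(\ep_2n^3)$, and $G'\leq H\leq E$. By \eqref{sym} and \eqref{inv}, for every $x\in X$ the subgroup $F_x$ contains $\pi(E)$ and is $\lambda(E)$-invariant. In particular it contains $K$.

Let $R$ be the subgroup generated by $K$, $\pi(H)$, $[N,H]$ and $\Fr(N)$. We claim that $\Phi\leq R$. For $g\in G_1$, the map $v\mapsto\lambda_g(v)-v$ induces a homomorphism $N\to N/R$ which vanishes on $N_1$. If $s\in S_0$, then $gs=hg$ with $h\in H$, so
\[\pi(g)+\lambda_g(\pi(s))=\pi(h)+\lambda_h(\pi(g))\equiv\pi(g)\pmod R.\]
Hence this homomorphism also vanishes on $\pi(S_0)$, and so it is zero. Therefore $G=G_1H$ acts trivially modulo $R$, which proves the claim.

Choose new elements $y_1,\ldots,y_a\in G_2$ whose images under $\pi$ generate $N$ modulo $R$. Suppose that $\lambda_{y_i}(\pi(y_j))$ is the same for $\rho$ and $\rho'$ whenever $i\leq j$. By \eqref{sym} and Lemma \ref{nak}, $F_{y_i}=N$, so $y_i\in E$. Each $F_x$ with $x\in X$ now contains all $\pi(y_i)$, so it equals $N$ by the same lemma. Thus $\rho=\rho'$, and the total cost is at most $\frac12a^2k+O(\ep_2n^3)$. For embeddings with $|\Phi:K|\geq p^{\ep_1n}$ this is at most $\big(\frac2{27}(1-\ep_1)^3+O(\ep_2)\big)n^3$.

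\medskip
{\em Step 3.} In the remaining case $|\Phi:K|<p^{\ep_1n}$. Add to the record the values of each $\lambda_x$, $x\in X$, at generators of $\Phi$ over $K$. The record now costs $O(\ep_1n^3)$, and $\Phi\leq F_x$ for all $x\in X$. The argument used for $G_3$ shows that $\pi^{-1}(\Phi)\leq E$.

We choose new elements $y_1,\ldots,y_a\in G$ whose images form a basis of $N/\Phi$. Put $B_i=\langle\Phi,\pi(y_1),\ldots,\pi(y_i)\rangle$. Let $C_i$ consist of the elements of $\Phi$ which centralise $B_i$ and are fixed by all $\lambda_g$ with $\pi(g)\in B_i$. The last group $C_a$ does not depend on the basis. We can therefore choose the $y_i$ successively so that $C_i<C_{i-1}$ whenever $C_{i-1}\neq C_a$.

Suppose that $\rho$ and $\rho'$ agree at $y_1,\ldots,y_{i-1}$. Then $\pi^{-1}(B_{i-1})\leq E$, so Lemma \ref{diff} applies to $\sigma=\lambda_{y_i}^{-1}\lambda'_{y_i}$ and $B_{i-1}$. The values of $f$ lie in $C_{i-1}$, and they lie in $Z_\Phi$ if $C_{i-1}=C_a$. If the defect exceeds $\ep n$ and $i-1\geq\ep n$, then in both cases they lie in a subgroup of index at least $p^{\ep n}$ in $\Phi$. Moreover $\sigma$ is determined by the $a-i+1$ values $f(\pi(y_j))$ with $j\geq i$. Summing over $i$, the cost of $\rho$ given its record is at most
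\[\tfrac12a^2(n-a)-\tfrac12\ep n\max(a-\ep n,0)^2+O(n^2).\]
Considering $a\leq n/2$ and $a>n/2$ separately, we see that this is at most $(\frac2{27}-\frac\ep{32})n^3+O(n^2)$.

In each of the three cases the total cost is at most $(\frac2{27}-\delta)n^3$ for some $\delta>0$ depending only on $\ep$.
\end{proof}

By Sims's bound, which is uniform in $p$, the multiplicative group costs $(\frac2{27}+o(1))n^3$. So does the additive group if $\kappa=1$, while it costs at most $n$ if $\kappa=0$. We obtain:

\begin{corollary}\label{large}
For each $\ep>0$ there is $\delta>0$ such that, for large $n$, at most $p^{(4\theta/27-\delta)n^3}$ skew braces of cardinality $p^n$ have defect greater than $\ep n$.
\end{corollary}

\section{The case of small defect}\label{small}

For the averaging argument in the next section, we enlarge slightly the class of skew braces of a given type.

\medskip
{\bf Notation 3.} Fix a type $(a,u,b,c)$. Let $\mathcal C$ be the class of triples $(A,\Phi,W)$, where $|A|=p^n$, $\Phi\geq\Phi(A)$, $|A:\Phi|=p^a$, $|\Phi:Z_\Phi|=p^u$, $|W|=p^c$, and
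\begin{itemize}
\item if $u\geq1$, then $W=W_\Phi$ and $\Phi=\Phi(A)+W$;
\item if $u=0$, then $W\leq W_\Phi$ and $(A,\circ)/W$ is elementary abelian.
\end{itemize}
Write $Z=Z_\Phi$ and $V=A/\Phi$. Put $U=V$ if $u\geq1$, and $U=(A,\circ)/W$ if $u=0$.

Every skew brace of this type gives a member of $\mathcal C$, with $\Phi=\Phi(A)$ and $W=W_\Phi$. To see this for $u=0$, note that $\lambda(A)$ embeds in $\Hom(V,\Phi)$, and that $W_\Phi$ is the kernel of $(A,\circ)\to V\times\lambda(A)$.

For a bilinear map $\beta:U\times V\to W$, the {\em twist} of $A$ by $\beta$ has the same addition and the product $x\circ_\beta y=x\circ y+\beta(x,y)$. Its maps $\lambda_x^\beta(v)=\lambda_x(v)+\beta(x,v)$ are automorphisms, and
\[\lambda^\beta_x\lambda^\beta_y(v)=\lambda_{x\circ y}(v)+\beta(x,v)+\beta(y,v)=\lambda^\beta_{x\circ_\beta y}(v).\]
So the twist is a skew brace. Twisting preserves $\mathcal C$ and does not change $U$, $V$ or $W$.

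A {\em frame} consists of elements $x_1,\ldots,x_a$ giving a basis of $V$, and elements $w_1,\ldots,w_{n-a}$ of $\Phi$. We require that the additive subgroup $\langle w_1,\ldots,w_i\rangle$ has order $p^i$ for all $i$, equals $W$ for $i=c$, and equals $Z$ for $i=b+c$. Finally, put
\[L=(a^2+a)c+\binom{a+1}2b+abc+\kappa\binom a2(b+c).\]

\begin{lemma}\label{zero}
If $u=0$, there are exactly $p^L$ framed members of $\mathcal C$, up to isomorphism.
\end{lemma}
\begin{proof}
Here $\Phi$ is elementary abelian, additively central and fixed by all $\lambda_x$. A framed member is therefore determined by the coordinates of the following elements of $\Phi$:
\[[x_i,x_j]_+\ \ (i<j),\qquad px_i,\qquad x_i*x_j,\qquad w_l*x_j\ \ (c<l\leq b+c).\]
The commutators vanish if $\kappa=0$. We have $x\circ y=x+y+x*y$ and $x^{\circ p}=px+\binom p2x*x$. Since $(A,\circ)/W$ is elementary abelian, $w_l*x_j\in W$. For the same reason, the additive commutators and the products $x_i*x_j$ with $i\leq j$ determine the remaining products $x_j*x_i$ and all $px_i$ modulo $W$. This leaves $p^L$ possibilities.

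All of them occur. There is a central extension of $V$ by $\Phi$ with any prescribed commutators and multiples $px_i$ \cite{Higman}. On it put $x\circ y=x+y+\beta_0(x,y)$, where $\beta_0:V\times V\to\Phi$ is bilinear and takes the prescribed values $x_i*x_j$. This is a member of $\mathcal C$ with all $w_l*x_j=0$. The $x_i$ and the $w_l$ with $l>c$ form a basis of $U$, so a twist now produces the prescribed $w_l*x_j$.
\end{proof}

\begin{proposition}\label{fine}
Let $u\geq1$ and $h=\max(ac,a^2/2)$. Up to isomorphism, there are at most $p^{L+(1+\kappa)uh+O(utn)}$ framed members of $\mathcal C$.
\end{proposition}
\begin{proof}
{\em The additive group.} We first choose the framed group $N=(A,+)$. The group $\Phi$ is given by $O(u^2)$ power and commutator relations, which cost $O(u^2n)$. The elements $px_i$ cost $a(c+t)$. If $\kappa=0$, this determines $N$.

If $\kappa=1$, record the subgroup $Z_1$ of those elements of $\Phi$ which are central in $N$, and let $|\Phi:Z_1|=p^{u_1}$. The actions of the $x_i$ on $\Phi$ cost $au_1(c+t)$. Choose a set $J$ of at most $u$ indices such that the centraliser in $\Phi$ of $B_1=\langle\Phi,x_j:j\in J\rangle$ is $Z_1$. Record the commutators $[x_i,x_j]_+$ with $j\in J$ modulo $Z_1$, at cost $O(u^2n)$. Once these commutators are chosen exactly, we know $B_1$ and the action of every $x_i$ on it. We then know all other commutators $[x_i,x_j]_+$ modulo $Z_1$. So each of the $\binom a2$ commutators costs $\log|Z_1|=b+c+u-u_1$. For both values of $\kappa$, the group $N$ costs at most
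\begin{equation}\label{costN}
ac+\kappa\tbinom a2(b+c)+\kappa uh+O(utn).
\end{equation}
From now on $N$ and its frame are fixed, and we count the maps $\lambda$.

\medskip
{\em Auxiliary choices.} For each $\lambda$ we make the following choices, at total cost $O(utn)$.

(a) Choose $g_1,\ldots,g_t$ which generate $(\Phi,\circ)$ together with $W$, where $g_1,\ldots,g_b\in Z$.

(b) For $Y\leq Z$, let $Y^+$ consist of the elements of $\Phi$ whose image in $N/Y$ is central, fixed by all $\lambda_x$, and killed by $p$. The subgroups $Y^+$, with $Y$ a hyperplane of $Z$, have intersection $Z$. Since $|\Phi:Z|=p^u$, at most $u$ of them suffice. Intersecting the corresponding hyperplanes gives $Z_0\leq Z$ with $Z_0^+=Z$ and $|\Phi:Z_0|\leq p^{2u}$.

(c) Choose a set $I$ of $O(u)$ indices and a set $S\subseteq A$ of $O(u)$ elements such that $B=\langle\Phi,x_j:j\in I\rangle$ has these two properties:
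\begin{itemize}
\item[(c1)] $\Phi$ is generated by $Z$, $\Fr(B)$ and the products $s*v$ with $s\in S$, $v\in B$;
\item[(c2)] an element of $\Phi/Z_0$ which centralises $B/Z_0$ and is fixed by $\lambda(S)$ is central in $N/Z_0$ and fixed by $\lambda(A)$.
\end{itemize}
To obtain (c1), let $R\leq\Phi$ be the subgroup generated so far. Suppose that $R$ cannot be enlarged by adding two indices to $I$ and one element to $S$. Then $R$ contains $pv$, $[v,v']_+$ and $x*v$ for all $v,v'\in\Phi\cup\{x_1,\ldots,x_a\}$ and $x\in A$. It is therefore normal and contains $\Phi(A)$, so $R=\Phi$. Hence $u$ steps suffice. For (c2), add one index or one element at a time, each time decreasing the subgroup of elements which centralise $B/Z_0$ and are fixed by $\lambda(S)$. This takes at most $u$ further steps and preserves (c1).

(d) Let $D$ be the group of automorphisms $v\mapsto v+f(v)$ with $f\in\Hom(V,Z)$. It is elementary abelian and commutes with every $\lambda_x$. Since $|\lambda(Z)|=p^b$, there is a subspace $D_0\leq D$, defined by the vanishing of at most $b$ matrix entries of $f$, with $D_0\cap\lambda(Z)=1$.

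\medskip
{\em The record.} Fix a numbering of the elements in each coset of $W$, of the cosets of $W$ in each coset of $Z$, and of the cosets of $D_0$ in each coset of $D$. We call these numbers positions. Besides the choices above, we record:
\begin{enumerate}
\item the automorphisms induced by $\lambda_g$ on $B$ and on $N/Z_0$, for $g\in S\cup\{g_1,\ldots,g_t\}$;
\item the cosets modulo $W$ of the elements $\lambda_{x_i}(x_j)$ with $j\in I$, of the elements $\lambda_{g_l}(x_j)$ with $l>b$, and of the commutators $x_i\circ s\circ x_i^{-1}\circ s^{-1}$ with $s\in S$;
\item the position of $\lambda_{g_l}D_0$ in $\lambda_{g_l}D$, for all $l$;
\item the position of $\lambda_{x_i}(x_j)+W$ in its coset of $Z$, for $i\leq j$;
\item the position of $\lambda_g(x_j)$ in its coset of $W$, for all $j$ and all $g\in\{x_1,\ldots,x_a,g_1,\ldots,g_t\}$.
\end{enumerate}
Item 1 costs $O(un)$ for each $g$, because $B$ is generated by $Z$ and $O(u)$ elements, and $|\Phi:Z_0|\leq p^{2u}$. Item 2 has $O(ua)$ entries of cost $t$, and item 3 costs at most $tb$. So the whole record costs at most
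\begin{equation}\label{costl}
\tbinom{a+1}2b+(a+b+u)ac+O(utn).
\end{equation}
The sum of \eqref{costN} and \eqref{costl} gives the required bound. It remains to show that two maps $\lambda,\lambda'$ with the same record are equal.

\medskip
{\em The record determines $\lambda$.} By item 1, the products $\circ$ and $\circ'$ agree on $\Phi$. Moreover, for every $g\in\Phi$ the maps $\lambda_g$ and $\lambda'_g$ agree on $B$ and on $N/Z_0$. Hence $\lambda_g'\in\lambda_gD$, and item 3 gives
\begin{equation}\label{D0}
\lambda'_g\in\lambda_gD_0\qquad\text{for all }g\in\Phi.
\end{equation}

Let $\sigma=\lambda_{x_i}^{-1}\lambda'_{x_i}$ and $s\in S$. We have $\lambda_{x_i}\lambda_s\lambda_{x_i}^{-1}=\lambda_k\lambda_s$, where $k\in\Phi$ is the commutator in item 2. The same equation holds for $\lambda'$ with the same $k$, because $W$ acts trivially. So $\sigma$ commutes with $\lambda_s$ on $B$ and on $N/Z_0$. Also $\sigma$ fixes $Z$, and it fixes $x_j$ for $j\in I$ by items 2 and 5. By (c1) and Lemma \ref{nak}, $\sigma$ is trivial on $B$. Now Lemma \ref{diff}, applied in $N/Z_0$, together with (c2) and (b), shows that $-v+\sigma(v)\in Z$ for all $v$. Thus $\lambda'_{x_i}\in\lambda_{x_i}D$.

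Next let $x,y\in\Phi\cup\{x_1,\ldots,x_a\}$. We claim that
\begin{equation}\label{swap}
\lambda'_y(x)=\lambda_y(x)\quad\Longrightarrow\quad\lambda'_x(y)\in\lambda_x(y)+W.
\end{equation}
We know that $\lambda'_x(y)=\lambda_x(y)+z$ with $z\in Z$. Write $x\circ y=y\circ x\circ k$ and $x\circ'y=y\circ'x\circ'k'$, where $k,k'\in\Phi$. Since $y\circ x=y\circ'x$ and $D$ acts trivially on $\Phi$, we get $\lambda_y\lambda_x(k')=\lambda_y\lambda_x(k)+z$. So $k'=k+z=k\circ z$. Multiplying $\lambda_x$ and $\lambda_y$ by elements of $D$ does not change their commutator. Hence, by \eqref{D0},
\[\lambda_k=\lambda'_{k'}\in\lambda_{k'}D_0=\lambda_k\lambda_zD_0.\]
Therefore $\lambda_z\in D_0\cap\lambda(Z)=1$, that is, $z\in W$. This proves \eqref{swap}.

By items 4 and 5, $\lambda'_{x_i}(x_j)=\lambda_{x_i}(x_j)$ for $i\leq j$. By \eqref{swap} and item 5 the same holds for $i>j$. For $l\leq b$ we have $\lambda'_{x_j}(g_l)=g_l=\lambda_{x_j}(g_l)$, so \eqref{swap} and item 5 give $\lambda'_{g_l}(x_j)=\lambda_{g_l}(x_j)$. For $l>b$ this follows from items 2 and 5. Thus $\lambda$ and $\lambda'$ agree on a generating set of $(A,\circ)$, and so they are equal.
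\end{proof}

\section{From frames to isomorphism classes}\label{iso}

An automorphism of a member of $\mathcal C$ is required to preserve $\Phi$ and $W$. The $p^{ac}$ maps $v\mapsto v+f(v)$ with $f\in\Hom(V,W)$ are always automorphisms. We call an automorphism {\em scalar} if it acts as a scalar on each of $U$ and $W$. Put
\[\mathfrak m=\sum\frac1{|\Aut(A,\Phi,W)|}.\]
Here and in the next lemma, the sum is over the isomorphism classes in $\mathcal C$.

\begin{lemma}\label{rigid}
Let $n$ be large, $a,c\geq n/4$ and $t\leq n/100$. Each member of $\mathcal C$ has at most $p^{ac+tn+2}$ scalar automorphisms, and
\[\sum\frac{\text{number of non-scalar automorphisms}}{|\Aut(A,\Phi,W)|}\leq p^{ac-n^2/20}\,\mathfrak m.\]
\end{lemma}
\begin{proof}
Consider the additive automorphisms $\sigma$ which preserve $\Phi$ and $W$ and induce a linear map on $U$. Looking at the images of a frame, we see that at most $p^{ac+tn}$ of them induce a given pair $(\sigma_U,\sigma_W)$. This gives the first assertion.

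On a fixed set of size $p^n$, each isomorphism class is realised $(p^n)!/|\Aut(A,\Phi,W)|$ times. It therefore suffices to bound the average number of non-scalar automorphisms over the twists of one member.

For a $d\times d$ matrix $g$ over $\F_p$, let $\nu(g)$ be the least rank of $g-\mu$ with $\mu\in\overline{\F}_p$. At most $p^{2\nu d+1}$ matrices have $\nu(g)\leq\nu$. This is trivial if $\nu\geq d/2$, and otherwise the relevant eigenvalue lies in $\F_p$. Putting an invertible $d'\times d'$ matrix $g'$ in triangular form gives the standard inequality $\nu(g\otimes g')\geq d'\nu(g)$ (compare \cite{LS}).

Let $\sigma$ be as above, with $\nu=\max(\nu(\sigma_U),\nu(\sigma_W))\geq1$. If $\sigma$ is an automorphism of the twists by $\beta$ and $\beta'$, then it fixes $\beta-\beta'\in U^*\otimes V^*\otimes W$. Its fixed space there has codimension at least $\nu n^2/16$. So the average in question is at most
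\[p^{ac+tn}\sum_{\nu\geq1}p^{2\nu n+2-\nu n^2/16}\leq p^{ac-n^2/20}.\qedhere\]
\end{proof}

Automorphisms act freely on frames. Hence $\mathfrak m$ is at most the number of framed members divided by
\begin{equation}\label{frames}
|\GL_a(p)|\,|\GL_b(p)|\,|\GL_c(p)|\,p^{a(n-a)+bc},
\end{equation}
which is a lower bound for the number of frames. Equality holds if $u=0$. This leads to the exponent
\[e(a,b,c)=L-a^2-c^2-b(a+b+c).\]

\begin{lemma}\label{calc}
Let $m=a+b+c$ and $\alpha=a-2m/3$. Then
\[e(a,b,c)\leq\psi(m)-\frac m{60}(\alpha^2+b^2)+O(m).\]
If $\alpha$ and $b$ are bounded, then $e(a,b,c)=\psi(m)-mQ+O(1)$, where
\[Q=\theta\alpha^2+\frac{4-\theta}3\alpha+\alpha b+\frac23b(b+1).\]
\end{lemma}
\begin{proof}
Both statements come from expanding
\[e(a,b,c)=\big(\theta a^2+(2-\theta)a\big)(m-a)-ab\big(b+\tfrac32\alpha+\tfrac12\big)-a^2-c^2-bm.\]
The second is immediate. For the first, the cubic part of $e$ equals $\frac{4\theta}{27}m^3$ minus
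\[\theta\alpha^2\Big(a+\frac m3\Big)+ab\Big(b+\frac32\alpha\Big)\geq\frac m3\alpha^2+\frac a4b^2\geq\frac m{30}(\alpha^2+b^2).\]
In the last step we used that $|\alpha|\geq b/3$ if $a<m/3$. The quadratic part of $e$ is $-\frac{1+2\theta}9m^2+O(m(|\alpha|+b))$.
\end{proof}

\begin{corollary}\label{near}
For each $\eta>0$ there is $\delta>0$ such that, for large $n$, all but $p^{(4\theta/27-\delta)n^3}$ skew braces of cardinality $p^n$ satisfy $u+b+|a-2n/3|\leq\eta n$.
\end{corollary}
\begin{proof}
By Corollary \ref{large} we may assume that $u\leq\ep n$, with $\ep$ small compared with $\eta^2$. By Lemma \ref{zero} and Proposition \ref{fine}, each such type contains at most $p^{e(a,b,c)+O(\ep n^3)}$ skew braces. Now apply Lemma \ref{calc}.
\end{proof}

{\bf Proof of Theorems \ref{typical} and \ref{formula}.} Fix a small absolute constant $\eta>0$. By Corollary \ref{near}, up to a negligible number of skew braces we need only consider the $O(n^3)$ types with $u+b+|a-2n/3|\leq\eta n$. Lemma \ref{rigid} applies to these types. In each of them we write the number of isomorphism classes as $\sum|\Aut|/|\Aut|$, and split the numerator into scalar and non-scalar automorphisms.

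{\em Positive defect.} Proposition \ref{fine}, Lemma \ref{rigid} and \eqref{frames} show that a type with $u\geq1$ contains at most $p^y$ skew braces, where
\[y=e(a,b,c)+(1+\kappa)uh+O(utn).\]
Here $h=(\frac29+O(\eta))n^2$ and $t\leq\eta n$. By Lemma \ref{calc},
\[e(a,b,c)\leq\psi(n-u)+O(n)\leq\psi(n)-\Big(\frac29(2+\kappa)-O(\eta)\Big)un^2.\]
Therefore
\begin{equation}\label{positive}
y\leq\psi(n)-\Big(\frac29-O(\eta)\Big)un^2\leq\psi(n)-0.21\,n^2.
\end{equation}

{\em Defect zero.} Let $\Phi=\Phi(A)$. An automorphism which is trivial on $U$ moves each element within its coset of $W$. So it fixes $\Phi(A)$ pointwise and comes from $\Hom(V,W)$. Hence there are at most $(p-1)p^{ac}$ scalar automorphisms. By Lemmas \ref{zero} and \ref{rigid}, the type contains at most $p^{e(a,b,c)+O(1)}$ skew braces.

By Lemma \ref{calc} this is at most $p^{\psi(n)-n}$, unless $\alpha$ and $b$ are bounded by an absolute constant. In the bounded range we examine $Q$. If $b\geq1$, minimising over real $\alpha$ gives
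\[Q\geq\tfrac23b(b+1)-\tfrac14(b+1)^2\geq\tfrac13.\]
Let $b=0$, and recall that $3\alpha$ is an integer. Then $Q\geq\frac49$, except in the following {\em main types}, where $Q\leq\frac19$:
\[\alpha\in\{0,-\tfrac13,-\tfrac23\},\qquad\text{or}\qquad\alpha=-1\text{ and }\kappa=0.\]
Thus all types other than the main ones contain together at most
\begin{equation}\label{others}
n^3p^{\psi(n)-n/3+O(1)}
\end{equation}
skew braces.

{\em The main types.} Here $\Phi=W$ and $U=V$. Call a member of $\mathcal C$ generic if the products $x*y$ span $W$ and $pA\neq0$. By the proof of Lemma \ref{zero}, the non-generic members contribute a proportion at most $p^{c-a^2}+p^{-ac}$ of $\mathfrak m$.

A generic member has $\Phi=\Phi(A)$. If one of its automorphisms acts as $\mu$ on $V$ and as $\mu'$ on $W$, then $\mu'=\mu^2$ and $\mu'=\mu$, so $\mu=1$. Hence a generic member has exactly $p^{ac}$ scalar automorphisms. A non-generic member with $\Phi=\Phi(A)$ has at most $(p-1)p^{ac}$. By Lemma \ref{rigid}, the number of skew braces of this type is
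\begin{align*}
(1+O(p^{-n}))\,p^{ac}\mathfrak m&=(1+O(p^{-n}))\frac{p^L}{|\GL_a(p)|\,|\GL_c(p)|}\\
&=(1+O(p^{-n/4}))\,C_p\,p^{e(a,0,c)}.
\end{align*}
This is at least $p^{\psi(n)-n/9-O(1)}$. Since $\frac13-\frac19>\frac15$, comparison with \eqref{others} proves Theorem \ref{typical}.

There is always one main type with $a=\lfloor2n/3\rfloor$. A second one occurs exactly when $\kappa=0$ and $3\mid n$. In that case $a=2c$ and $e(a-1,0,c+1)=e(a,0,c)-2$. This proves Theorem \ref{formula}.\qed

\medskip
{\em Remark.} The error term in Theorem \ref{typical} has the right shape. Take $\kappa=0$, $u=0$, $b=1$ and $|\alpha+1|\leq\frac13$, so that $Q\leq\frac49$. In most of the $p^L$ framed members given by Lemma \ref{zero}, the products span $\Phi$ and $w_{c+1}*A\neq0$. Then $(A*A)*A\neq0=A*(A*A)$, so $A$ is not two-sided. This gives at least $p^{\psi(n)-4n/9-O(1)}$ such braces, while $\br(p^n)\leq p^{\psi(n)+2n/9+O(1)}$.

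\section{Braces of arbitrary cardinality}\label{arbitrary}

We use the following results on finite groups.
\begin{itemize}
\item The number of groups of order $m$ with prescribed Sylow subgroups is at most $m^{O(\log_2m)}$ \cite{Pyber}.
\item A soluble completely reducible linear group on a finite vector space $V$ has order at most $|V|^{9/4}$ \cite{Palfy,Wolf}.
\item Every finite simple group is generated by two elements.
\item For a finite module of $q$-power order, where $q$ is prime, a $1$-cocycle which vanishes on a Sylow $q$-subgroup is a coboundary.
\end{itemize}
For braces the first and third are not needed, since we apply them to the additive group.

For each prime $q$, a finite skew brace has a sub-skew brace $P_q$ which is a Sylow $q$-subgroup of both groups (see \cite{Truman}). Here is a short proof. A Sylow $q$-subgroup $Y$ of $(A,\circ)$ permutes the cosets of all Sylow $q$-subgroups of $(A,+)$. Their number is prime to $q$, so one of them is fixed, and it is an orbit $Y\circ y$. Then $y^{-1}\circ Y\circ y$ is again such a coset, and it contains $0$, so we can take it for $P_q$.

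\begin{lemma}\label{sylow}
Let $m<2^{n+1}$ have $\omega$ distinct prime divisors. At most $2^{O(\omega n^2)}$ skew braces of cardinality $m$ have sub-skew braces $P_q$ of prescribed isomorphism types.
\end{lemma}
\begin{proof}
There are $2^{O(n^2)}$ choices for $N=(A,+)$. For each $q$, there are $2^{O(n^2)}$ choices for the embedding of $(P_q,+)$ in $N$, and for a Sylow $q$-subgroup, containing $\lambda(P_q)$, of the stabiliser of $P_q$ in $\Aut(N)$. Let $R$ be the part of this Sylow subgroup which fixes $P_q$ pointwise. For $g\in P_q$ the restriction of $\lambda_g$ to $P_q$ is known, so there are at most $|R|$ choices for $\lambda_g$. The groups $(P_q,\circ)$ generate $(A,\circ)$ and have at most $n$ generators each. It therefore suffices to prove that $|R|\leq m^4$.

Let $F^*$ be the generalised Fitting subgroup of $N$. The group $R$ acts trivially on $O_q(N)$. For a prime $r\neq q$, its image in $\Aut(O_r(N))$ acts faithfully and completely reducibly on the Frattini quotient, so has order at most $|O_r(N)|^{9/4}$. Its image in the automorphism group of the layer acts faithfully on the central quotient $S_1\times\cdots\times S_l$ of the layer, where the $S_i$ are simple. This image is a $q$-group, so it has order at most $2^l\prod|S_i|^2$. Hence $R$ induces at most $m^3$ automorphisms of $F^*$.

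Since $F^*$ contains its centraliser, the elements of $R$ which act trivially on $F^*$ correspond to $1$-cocycles of $N$ with values in the $q$-part of the centre of $F^*$. These vanish on $P_q$, so they are coboundaries, and there are at most $m$ of them.
\end{proof}

\begin{lemma}\label{odd}
For each $0<\gamma<1$ there are $\eta,\delta>0$ such that, for large $k$, at most $2^{(2/27-\delta)k^3}$ groups $H$ of order $2^k$ have both of the following properties:
\begin{enumerate}
\item $\Fr(H)$ has an elementary abelian subgroup of index at most $2^{\eta k}$ which is central in $H$;
\item $H$ has an automorphism $\sigma$ of odd order whose fixed subgroup has index greater than $|H|^\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the largest subgroup as in 1. Put $\bar H=H/W$, $V=H/\Fr(H)$, $a=\dim V$ and $c=\dim W$. Counting power-commutator presentations, we see that there are $2^{O(\eta k^3)}$ choices for $\bar H$ and for the actions of $\sigma$ on $\bar H$ and $W$. The group $H$ is then given by a $\sigma$-fixed element of $\mathrm H^2(\bar H,\F_2)\otimes W$.

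The same presentations show that $\dim\mathrm H^2(\bar H,\F_2)\leq\binom{k-c+1}2$. Inflation from $\mathrm H^2(V,\F_2)=S^2V^*$ has kernel of dimension at most $\eta k$, so its cokernel has dimension $O(\eta k^2)$. Since $\sigma$ has odd order, it acts semisimply. Up to $O(\eta k^3)$, the dimension of the fixed space is therefore at most the number of triples $(i,j,l)$ with $i\leq j$ and $\mu_i\mu_j=\mu'_l$. Here $\mu_i$ and $\mu'_l$ are the eigenvalues of $\sigma$ on $V$ and $W$.

Take $\eta\leq\gamma/3$. By coprime action and property 2, the fixed space of $\sigma$ has codimension at least $\gamma k/3$ in $V$ or in $W$. An eigenvalue other than $1$ has a different Galois conjugate, so it accounts for at most half of the dimension. Thus on one of the two spaces no eigenvalue accounts for more than a fraction $1-\gamma/3$ of the dimension. The number of triples is then at most $(1-\gamma/3)a^2c/2+O(k^2)$. The result follows when $\eta$ is small enough.
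\end{proof}

{\bf Proof of Theorem \ref{all}.} By Theorem \ref{formula}, $\mathcal N(2^n)=2^{\psi(n)+O(n)}$. It suffices to prove that
\begin{equation}\label{goal}
\log_2\mathcal N(m)\leq\psi(n)-\tfrac25n^2\qquad\text{for }m<2^{n+1},\ m\neq2^n.
\end{equation}
Write $m=2^km'$ with $m'$ odd, and put $j=n+1-k$. Then $k\leq n-1$ and $m'<2^j$.

For all primes $q$ and all $i\geq1$ we have $\log_q\mathcal N(q^i)\leq\frac{4\theta}{27}i^3+O(i^2)$. This follows from Theorem \ref{formula}, together with the trivial bound $O(i^3)$ for $i<n_0$. As $(\log_23)^2>2$, Lemma \ref{sylow} gives
\begin{align*}
\log_2\mathcal N(m)&\leq\tfrac{4\theta}{27}\big(k^3+\tfrac12j^3\big)+O(\omega n^2)\\
&\leq\tfrac{4\theta}{27}\big((n+1)^3-\tfrac12jn^2\big)+O(\omega n^2).
\end{align*}
Since $m'<2^j$, we have $\omega=o(j)$ as $j\to\infty$. So \eqref{goal} holds when $j$ exceeds an absolute constant. From now on $j$ and $m'$ are bounded.

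Fix a small $\gamma>0$, with $\eta$ as in Lemma \ref{odd}. For a skew brace $P$ of cardinality $2^k$, let $X(P)$ be $(P,\circ)$ if $\kappa=0$ and $(P,+)$ if $\kappa=1$. Call $P$ {\em bad} if some subgroup $H$ of index at most $m'!$ in $X(P)$ has property 2 of Lemma \ref{odd}. If $P$ has $t\leq\eta k/2$, then such an $H$ also has property 1, because $\Fr(H)\leq\Phi(P)$. Given $H$, there are $2^{O(k^2)}$ choices for $X(P)$.

Therefore Corollary \ref{near}, Lemma \ref{odd}, Theorem \ref{coarse} and Sims's bound show that there are at most $2^{(4\theta/27-\delta')k^3}$ bad $P$, for some $\delta'>0$. By Lemma \ref{sylow}, skew braces with a bad $P_2$ are negligible in \eqref{goal}.

Now fix $P=P_2$ which is not bad. Each subgroup $H$ as above has at most $2^{O(\gamma n^2)}$ automorphisms of odd order. Indeed, such an automorphism is determined by its fixed subgroup, of index at most $2^{\gamma k}$, and by the images of at most $\gamma k$ further elements. We claim that there are at most $2^{O(\gamma n^2)}$ choices for $A$.

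{\em Braces.} Here $A=P\oplus P'$ additively, where $P'$ is a subbrace of cardinality $m'$. There are $2^{O(n)}$ choices for $P'$ and for the action of $(P,\circ)$ on it. The kernel $H$ of this action has index at most $m'!$ in $P$. It is also the kernel of the action of $(A,\circ)$ on the additive cosets of $P$, so it is normal in $(A,\circ)$. For $g\in P'$ and $x\in H$,
\[g\circ x\circ g^{-1}=g+\lambda_g(x)+\lambda_g(g^{-1})=\lambda_g(x).\]
Hence $\lambda_g$ restricts to an automorphism of $(H,\circ)$ of odd order. This restriction determines $\lambda_g$ on an additive subgroup of bounded index. There are boundedly many $g$, so the claim follows.

{\em Skew braces.} Let $N=(A,+)$ and $H=O_2(N)$. Then $H$ is the core of $P$, so it has index at most $m'!$ in $N$, and there are $2^{O(n)}$ choices for it inside $P$. The group $N$ is generated by $P$ and boundedly many elements of odd order. Their actions on $H$ can be chosen in $2^{O(\gamma n^2)}$ ways. After that there are $2^{O(n)}$ choices for $N/H$ and for a factor set. This determines $N$ with its subgroup $P$.

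An automorphism of $N$ which is trivial on $P$ and on $N/H$ is given by a $1$-cocycle with values in the centre of $H$, vanishing on $P$. It is therefore conjugation by an element of $H$ which centralises $P$. Each of our generators of odd order centralises a subgroup of index at most $2^{\gamma k}$ in $H$. It follows that only $2^{O(\gamma n)}$ automorphisms of $N$ are trivial on $P$. So the maps $\lambda_g$, for $g$ in a generating set of $(P,\circ)$, can be chosen in $2^{O(\gamma n^2)}$ ways.

Finally, $(A,\circ)$ is generated by $P$ and boundedly many elements $g$ of odd order. For each of them $\lambda_g$ restricts to an automorphism of $H$ of odd order, so there are $2^{O(\gamma n^2)}$ choices for the pair $(g,\lambda_g)$. This proves the claim.

The remaining skew braces of cardinality $m$ thus number at most
\[2^{O(\gamma n^2)}\mathcal N(2^k)\leq2^{\psi(n-1)+O(\gamma n^2)}\leq2^{\psi(n)-\frac49n^2+O(\gamma n^2)}.\]
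The implied constants do not depend on $\gamma$, so \eqref{goal} holds when $\gamma$ is small enough. The last sentence of the theorem now follows from Theorem \ref{typical}.\qed

\section{Applications to pre-Lie rings}

The correspondence in \cite{Smok} covers strongly nilpotent braces. Our results measure how little it leaves out, and they also describe the typical left nilpotent pre-Lie ring.

\begin{corollary}
Let $n$ be sufficiently large.
\begin{enumerate}
\item For every prime $p$, all but a proportion at most $p^{-n^2/5}$ of the braces of cardinality $p^n$ are strongly nilpotent, with every product of four elements equal to zero.
\item For every prime $p>n+1$, all but a proportion at most $p^{-n/5}$ of the left nilpotent pre-Lie rings of cardinality $p^n$ are associative rings with zero cube. The number of left nilpotent pre-Lie rings satisfies the formula for $\br(p^n)$ in Theorem \ref{formula}.
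\end{enumerate}
\end{corollary}
\begin{proof}
1. By Corollary \ref{near} and \eqref{positive}, it suffices to consider braces of defect zero. In these, $A*A\subseteq\Phi$, $A*\Phi=0$, $\Phi*A\subseteq W$ and $W*A=0$.

2. By \cite[Theorem 2]{Smok}, the group of flows sends distinct left nilpotent pre-Lie products on an abelian group of order $p^n$ to distinct braces. It commutes with additive isomorphisms, so it is injective on isomorphism classes. When all products of three elements vanish, it is given by $x\circ y=x+y+x\cdot y$. Hence its image contains all braces of $\Phi$-class two, and their preimages are associative rings with zero cube. Now apply Theorems \ref{typical} and \ref{formula}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} S. R. Blackburn and K. R. McLean, {\em The enumeration of finite rings}, J. London Math. Soc. 106 (2022), arXiv:2107.13215.

\bibitem{BNV} S. R. Blackburn, P. M. Neumann and G. Venkataraman, {\em Enumeration of finite groups}, Cambridge University Press, 2007.

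\bibitem{GV} L. Guarnieri and L. Vendramin, {\em Skew braces and the Yang--Baxter equation}, Math. Comp. 86 (2017), 2519--2534.

\bibitem{Higman} G. Higman, {\em Enumerating $p$-groups. I: Inequalities}, Proc. London Math. Soc. (3) 10 (1960), 24--30.

\bibitem{KP} R. L. Kruse and D. T. Price, {\em Enumerating finite rings}, J. London Math. Soc. (2) 2 (1970), 149--159.

\bibitem{LQ} Y. Li and Y. Qiao, {\em From almost tight $p$-group enumeration to $2$-group domination among finite groups}, arXiv:2610.14509.

\bibitem{LS} M. W. Liebeck and A. Shalev, {\em Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. 12 (1999), 497--520.

\bibitem{Palfy} P. P. P\'alfy, {\em A polynomial bound for the orders of primitive solvable groups}, J. Algebra 77 (1982), 127--137.

\bibitem{Pyber} L. Pyber, {\em Enumerating finite groups of given order}, Ann. of Math. 137 (1993), 203--220.

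\bibitem{Rump} W. Rump, {\em Braces, radical rings, and the quantum Yang--Baxter equation}, J. Algebra 307 (2007), 153--170.

\bibitem{Sims} C. C. Sims, {\em Enumerating $p$-groups}, Proc. London Math. Soc. (3) 15 (1965), 151--166.

\bibitem{Smok} A. Smoktunowicz, {\em On the passage from finite braces to pre-Lie rings}, Adv. Math. 409 (2022), 108683.

\bibitem{SX} N. Su and B. Xia, {\em Almost all finite groups are $2$-groups of class two}, arXiv:2610.11092.

\bibitem{Trap} S. Trappeniers, {\em A Lazard correspondence for post-Lie rings and skew braces}, arXiv:2406.02475.

\bibitem{Truman} P. J. Truman, {\em Analogues of Sylow's first theorem, Cauchy's theorem, and Hall's theorem for skew braces}, arXiv:2606.18414.

\bibitem{Ven} L. Vendramin, {\em Problems on skew left braces}, Adv. Group Theory Appl. 7 (2019), 15--37.

\bibitem{Wolf} T. R. Wolf, {\em Solvable and nilpotent subgroups of $\GL(n,q^m)$}, Canad. J. Math. 34 (1982), 1097--1111.

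\end{thebibliography}
\end{document}
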